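# Horizons from the start in boost-invariant early time dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gravity dual of a boost-invariant conformal plasma evolving from regular initial conditions at zero proper time. Beuf, Heller, Janik and Peschanski showed that such data contain a singularity of the Fefferman-Graham chart, and suggested that a dynamical horizon is present from the start. We prove the existence of this horizon for every regular non-vacuum initial profile, with no condition on its amplitude, shape or growth in the interior. The proof rests on an exact monotonicity formula for Einstein's equations. It assigns a flux $F$ to each piece of the profile and forces a horizon to form within a further proper depth $K\log(1+1/F)$, where $K$ is universal. The logarithm is optimal. It follows that the initial non-equilibrium entropy is always positive, and that the energy density depends on only a finite part of the profile.

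**Keywords:** Gauge-gravity correspondence, Heavy ions, Black holes

## 1. Introduction

The AdS/CFT correspondence turns the boost-invariant expansion of a strongly coupled plasma [1] into a gravitational problem in two variables. At late proper time $\tau$ the dual geometry is a slowly evolving black brane [2], whose horizons have been located order by order in the gradient expansion [3]. At early times there is no such expansion, and the dynamics depends on the initial state.

This regime was analysed by Beuf, Heller, Janik and Peschanski [4]. They found that the data at $\tau=0$ consist of one function of the radial coordinate, which fixes the early time series of the energy density $\epsilon(\tau)$. They also showed that the Fefferman-Graham chart breaks down at finite depth for all non-trivial data. Since this is a statement about coordinates, they could only suggest that it signals a horizon.

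Heller, Janik and Witaszczyk [5, 6] then evolved 29 profiles numerically. In each case the ingoing light ray leaving the boundary at $\tau=0$ met an apparent horizon, whose area defines an initial entropy. To our knowledge no general proof of this observation exists. Other numerical studies start at positive time or use boundary sources [7]. The analytic treatment of black brane formation in [8] is perturbative in a weak source. Rigorous criteria in the style of Christodoulou [9], including a recent one for $2+1$ gravity with negative cosmological constant [10], require a sufficient concentration of mass.

Here we show that no threshold is needed. Any piece of the profile that differs from the vacuum carries a positive flux $F$. However the profile is continued into the interior, a horizon forms within a proper distance
$$L=K\log(1+1/F)\tag{1.1}$$
of that piece. Thus the vacuum is the only regular initial condition without a horizon.

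Section 2 sets up the equations. Section 3 derives the monotonicity formula and proves (1.1). Section 4 gives the consequences for the plasma and shows that the logarithm cannot be improved. The last section is a summary.

## 2. Boost-invariant dynamics and holography

### 2.1 Einstein's equations in null coordinates

We set the AdS radius to one and write
$$ds^2=-\Omega^2du\,dv+R^2dy^2+C^2d\mathbf x_\perp^2 ,\tag{2.1}$$
where $\Omega,R,C$ depend on $u,v$, and both coordinates increase to the future. Outgoing rays, which move towards the boundary, have constant $u$. Ingoing rays have constant $v$. Define
$$S=RC^2,\qquad \sigma=\log S,\qquad \theta=\log(R/C).$$
Here $S$ is the area density of the symmetry orbit at $(u,v)$. The equations $R_{AB}=-4G_{AB}$ become
$$S_{uv}=-3\Omega^2S,\qquad (S\theta_u)_v+(S\theta_v)_u=0,\tag{2.2}$$
$$(\log\Omega)_{uv}=\tfrac12\Omega^2+\tfrac13(\sigma_u\sigma_v-\theta_u\theta_v),\tag{2.3}$$
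$$\Omega^2\partial_v(\Omega^{-2}\sigma_v)=-\tfrac13(\sigma_v^2+2\theta_v^2),\qquad \Omega^2\partial_u(\Omega^{-2}\sigma_u)=-\tfrac13(\sigma_u^2+2\theta_u^2).\tag{2.4}$$

An orbit is *untrapped* if $S_v>0$, *marginal* if $S_v=0$ and *outer trapped* if $S_v<0$. It is *trapped* if both $S_v$ and $S_u$ are negative. Two facts will be used repeatedly. By (2.2), $S_v$ strictly decreases with $u$. By the Raychaudhuri equations (2.4), $S^{1/3}$ is a concave function of the affine parameter on each ray.

### 2.2 Initial conditions

The initial surface $\tau=0$ is $\Gamma=\{u+v=0\}$. We label the rays so that $\rho=v=-u$ is proper length on $\Gamma$, increasing towards the boundary. Regularity means that $\Omega,R,C$ are smooth up to $\Gamma$, with
$$\Omega=1,\qquad R=0,\qquad R_u=R_v=\tfrac12,\qquad C>0\qquad\text{on }\Gamma .\tag{2.5}$$

The free datum is the *profile* $C(\rho)$. In the notation of [4], $z=e^{-\rho}$ and $C=e^{c_0(z)/2}/z$. We put $h=d\log C/d\rho$, so that the vacuum has $h\equiv1$. A profile is *complete* if it is smooth and positive for all $\rho$. This is the requirement of [4] that curvature singularities occur at most at $z=\infty$.

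As in [4–6], we start from a solution regular near $\Gamma$ and consider its maximal development. Such local solutions are the subject of the characteristic initial value problem on a bifurcate Killing horizon [11]. Everything below applies to any solution obeying (2.5).

Let $T(u,v)$ be the closed triangle formed by the past of $(u,v)$. Its base is the interval $[-u,v]$ of $\Gamma$. Small triangles are untrapped, because $S_v=C^2/2$ on $\Gamma$.

### 2.3 Untrapped geometries can be continued

Suppose that $T(u,v_0)$ is regular and untrapped for all $u<u_*$, and that the profile extends beyond $\rho=-u_*$. Then the solution extends slightly beyond $u=u_*$ for all $v\le v_0$. The argument is of a standard type [12].

The solution near $\Gamma$ covers the corner of the triangle. It remains to treat a rectangle $[u_1,u_*)\times[v_1,v_0]$ away from $\Gamma$, with smooth data on its two past sides. There $0<S_v\le S_v(u_1,v)$, so $S$ is bounded above and below. Integrating the first equation in (2.2) then bounds $\iint\Omega^2du\,dv$ and $\int|S_u|du$.

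The second equation can be written as
$$(\sqrt S\theta_v)_u=-\frac{S_v\theta_u}{2\sqrt S},\qquad (\sqrt S\theta_u)_v=-\frac{S_u\theta_v}{2\sqrt S}.$$
It gives
$$\sup_u|\theta_v|\le {\rm const}\Big(1+\int|\theta_u|du\Big),\qquad \int|\theta_u|du\le{\rm const}\Big(1+\int_{v_1}^v\sup_u|\theta_v|\,dv'\Big).$$
Gronwall's inequality bounds both quantities. The right side of (2.3) is therefore integrable, and $\log\Omega$ is bounded. The equations now bound all first derivatives, and higher derivatives obey linear equations with bounded coefficients. The solution thus reaches $u=u_*$ smoothly, and local existence continues it further.

## 3. Early time dynamics

Throughout this section the region considered is untrapped. The symbols $\lesssim$ and $O(\cdot)$ hide only numerical constants, which do not depend on the solution.

### 3.1 Variables adapted to the vacuum

Let $\nu=|\nabla\sigma|^2=-4\sigma_u\sigma_v/\Omega^2$. Equations (2.2) and (2.4) give
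$$\partial_v(9-\nu)=-(9-\nu)\,\frac{4\sigma_v^2+2\theta_v^2}{3\sigma_v}+\frac{6\theta_v^2}{\sigma_v}.$$
Since $\nu\to-\infty$ at $\Gamma$, we have $\nu<9$ everywhere. This is positivity of the Hawking mass. We may therefore define $a=\sqrt{9-\nu}>0$, and functions $P,N>0$ and $p,q$ by
$$\sigma_v=(a+3)P,\qquad \Omega^2=4NP,\qquad \theta_v=aP\,p,\qquad \theta_u=aN\,q .\tag{3.1}$$
It follows that $\sigma_u=(a-3)N$.

With $D_+=P^{-1}\partial_v$ and $D_-=N^{-1}\partial_u$, substitution in (2.2) and (2.4) yields
$$D_+a=-\tfrac a3\big[2(a+3)+(a-3)p^2\big],\qquad D_-a=-\tfrac a3\big[2(a-3)+(a+3)q^2\big],\tag{3.2}$$
$$D_+\log N=1+\tfrac a3(p^2-1),\qquad D_-\log P=-1+\tfrac a3(q^2-1),\tag{3.3}$$
$$D_+q=\tfrac{a-3}2(q-p)-q(p^2-1),\qquad D_-p=\tfrac{a+3}2(p-q)+p(q^2-1).\tag{3.4}$$
In particular,
$$D_+\log(Na)=p^2-1-a,\qquad D_-\log(Pa)=1-q^2-a .\tag{3.5}$$
The vacuum has $a=z/\tau$ and $p=q=1$.

Near $\Gamma$ put $t=(u+v)/2$. By (2.5), each of $\sigma_u,\sigma_v,\theta_u,\theta_v$ equals $1/(2t)+O(1)$. Hence
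$$a=\tfrac1t+O(1),\qquad N,P=\tfrac12+O(t),\qquad p,\,q,\,aR=1+O(t).\tag{3.6}$$
Only in these local expansions may the error terms depend on the profile.

The regularity of (2.2) at $t=0$ requires $\partial_tC=0$ there. Since $\theta=\sigma-3\log C$, we obtain
$$a(p-1)=3-3D_+\log C\ \longrightarrow\ 3(1-h)\qquad\text{on }\Gamma.\tag{3.7}$$

On an outgoing ray we use the parameter $s$ defined by $ds=P\,dv$, with $s=0$ on $\Gamma$. A prime will denote $d/ds=D_+$. For $a\ge6$, (3.2) gives
$$\tfrac16(1+p^2)\le D_+\tfrac1a\le1+p^2,\qquad \tfrac16(1+q^2)\le D_-\tfrac1a\le 1+q^2.\tag{3.8}$$
So the region $a\ge 6$ contains the past of each of its points, and in it
$$s\le\int_0^s(1+p^2)\,ds\le 6/a\le1 .\tag{3.9}$$

### 3.2 A monotonic flux

From (3.4) and (3.5),
$$\frac{\partial_u[Pa(p-1)^2]}{NPa}=(p^2-1)(q^2-1)+3(p-1)(p-q)-a(p-1)(q-1),$$
$$\frac{\partial_v[Na(q-1)^2]}{NPa}=-(p^2-1)(q^2-1)+3(q-1)(p-q)-a(p-1)(q-1).$$
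The terms proportional to $a$ cancel in the difference, and what remains is a sum of squares:
$$\boxed{\ \partial_u\big[Pa(p-1)^2\big]-\partial_v\big[Na(q-1)^2\big]=NPa\,W,\qquad W=(p-q)^2+2(pq-1)^2.\ }\tag{3.10}$$

Define the flux through the outgoing ray from $\Gamma$ to $(u,v)$ by
$$F(u,v)=\int a\,(p-1)^2\,ds .\tag{3.11}$$
By (3.6), both bracketed quantities in (3.10) vanish on $\Gamma$. Integration therefore gives
$$\partial_uF=Na(q-1)^2+\int NaW\,ds\ \ge0.\tag{3.12}$$

The flux is determined by the profile on the base of $T(u,v)$. If it vanishes, then $p=1$ on the whole triangle by (3.12), and $h=1$ on the base by (3.7). *Every non-vacuum piece of the profile thus has positive flux.* For a short piece of length $\ell$, (3.6) and (3.7) give $F=\frac98(h-1)^2\ell^2+o(\ell^2)$.

We can now state the main result.

**Theorem.** *There is a universal constant $K$ with the following property. Let $T(u_0,v_0)$ be untrapped, with flux $F>0$, and let $L=K\log(1+1/F)$. Suppose that the profile is smooth and positive on a neighbourhood of $[-u_0-L,\,v_0]$. Then the ingoing ray $v=v_0$ reaches a marginal orbit at some $u_*\le u_0+L$, and is outer trapped just beyond it.*

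Write $F_0(u)=F(u,v_0)$. We will show that $F_0$ doubles within a bounded proper length of $\Gamma$, and that this length becomes exponentially small when $F_0$ is large. The difficulty is that the weight $N$ in (3.12) has no pointwise lower bound. Section 3.3 bounds $N$ in terms of $dF_0/du$, and section 3.4 supplies an averaged lower bound.

### 3.3 Estimates along an outgoing ray

Fix an outgoing ray from $\Gamma$ to $v=v_0$, with $f\le F_0\le2f$ for some $f>0$. Let
$$\Delta=\int NaW\,ds\le \frac{dF_0}{du},\qquad G=(1+q^2)(p-1)^2+(1+p^2)(q-1)^2 ,$$
where the integral is over the whole ray. We prove two estimates. The first is
$$\int_{a\ge6}NaG\,ds\lesssim(1+f)^2\Delta .\tag{3.13}$$
The second holds at a point of the ray where $a=A\ge12$ and $F\le f/2$:
$$N(1+q^2)\lesssim\Big[\frac{A(1+f)^2}{e^{f/36}-1}+\frac1A\Big]\frac{dF_0}{du}.\tag{3.14}$$

**The second zero of $W$.** The polynomial $W$ vanishes only at $(p,q)=\pm(1,1)$, and its Hessian is positive at both points. It also obeys
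$$W+8=(1+p^2)(1+q^2)+(pq-3)^2 .\tag{3.15}$$
Hence $G\lesssim W$ outside the square $B=\{|p+1|\le\frac12,\ |q+1|\le\frac12\}$. Inside $B$ we have $|p^2-1|\lesssim\sqrt W$ and $a\le F'$.

To control the part of the ray that lies in $B$, choose a smooth function $0\le\varphi(q)\le1$. Let it equal $1$ for $|q+1|\le\frac12$ and $0$ for $|q+1|\ge\frac34$. Put $b=Na\varphi/(a+3)$, which vanishes near $\Gamma$. From (3.2) and (3.5),
$$\Big(\log\frac{Na}{a+3}\Big)'=\frac{(a^2+9)(p^2-1)}{3(a+3)}-\frac{2a}{a+3}\le\frac{a+3}3\,|p^2-1| .$$

On the support of $\varphi$ outside $B$, we have $1+p^2\lesssim W$ and $|q'|\lesssim(a+3)(1+p^2)$. So $b'\lesssim NaW$ there. Inside $B$, for any $\lambda\geq1$,
$$b'\lesssim Na\sqrt W\le\lambda NaW+\frac{Na}\lambda\le\lambda NaW+\frac{(F'+3)\,b}\lambda .$$
Take $\lambda$ to be a large numerical multiple of $1+f$. Gronwall's inequality then gives
$$b\lesssim(1+f)\,\Delta\,e^{s/36}.\tag{3.16}$$

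For $a\ge6$ we have $s\le1$, and on $B$ we have $NaG\lesssim ab\le F'b$. The contribution of $B$ to (3.13) is therefore $\lesssim f(1+f)\Delta$. The rest of the ray contributes $\lesssim\Delta$. This proves (3.13).

**The bound on $N$.** Set $\tilde N=N/(a+9)$. By (3.2) and (3.3),
$$(\log\tilde N)'=\frac{a^2+27+2a(a+3)p^2}{3(a+9)}\ge\frac{1+a+ap^2}9\ge\frac{1+F'}{18}.\tag{3.17}$$

Let the subscript $A$ denote the point in (3.14). We have $\tilde NF'\lesssim NaW$ outside $B$, and $\tilde NF'\lesssim b$ inside it. Using (3.17), (3.16) and $s_A\le1$,
$$\tilde N_A\int_{s\ge s_A}e^{(F-F_A)/18}F'\,ds\le\int_{s\ge s_A} e^{-(s-s_A)/18}\,\tilde NF'\,ds\lesssim(1+f)\Delta .$$
At least $f/2$ of the flux lies beyond $s_A$. Therefore
$$N_A\lesssim\frac{A(1+f)}{e^{f/36}-1}\,\Delta .\tag{3.18}$$

**The bound on $Nq^2$.** If $q_A^2\lesssim1+f$, then (3.14) follows from (3.18). Suppose instead that $q_A^2$ exceeds a large numerical multiple of $1+f$. Follow the ray from $s_A$ until it ends or reaches $a=6$.

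On this segment let $\zeta=\sqrt{Na/(N_AA)}$. By (3.5) and (3.9), $\zeta\lesssim\exp(-\frac12\int_{s_A}^sa\,ds)$. By (3.4),
$$(\zeta q)'=-\tfrac12(p^2+2)\,\zeta q-\tfrac12(a-3)\,\zeta p .$$
The coefficient $\frac12(p^2+2)$ has integral at most $1$. The Cauchy–Schwarz inequality bounds the source:
$$\int a\zeta|p|\,ds\le\int a\zeta\,ds+\Big(\int a\zeta^2ds\Big)^{1/2}(2f)^{1/2}\lesssim1+\sqrt f .$$
So $|\zeta q|\gtrsim|q_A|$ and $|q|\ge4$ on the whole segment.

If the segment ends at $v=v_0$, the first term of (3.12) gives $dF_0/du\gtrsim AN_Aq_A^2$.

Otherwise it ends at $a=6$, and (3.8) gives $\int(1+p^2)ds\ge\frac16-\frac1A\ge\frac1{12}$. Since $|q|\ge4$, (3.15) gives $W\ge\frac12(1+p^2)q^2$. Hence $\Delta\gtrsim AN_Aq_A^2$.

In both cases $N_Aq_A^2\lesssim A^{-1}dF_0/du$. Together with (3.18), this proves (3.14).

### 3.4 A current that measures the initial surface

We now construct positive functions $w_1,w_2$ on a region $a\ge A_0$, where $A_0\geq12$ is universal. They equal $1$ on $\Gamma$ and obey
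$$\partial_u(Pw_1)+\partial_v(Nw_2)\ge0,\tag{3.19}$$
$$w_1\lesssim e^{-F/90}(1+p^2),\qquad w_2\lesssim e^{-F/90}(1+q^2).\tag{3.20}$$
Since $N+P=1$ on $\Gamma$, the flux of this current through a part of $\Gamma$ is its proper length.

The construction is guided by the case of zero cosmological constant. There the length of $\Gamma$ can be bounded by Thorne's C-energy [13] through the Lebedev–Milin inequality [14]. We use neither result, and verify (3.19) directly.

**Ingredients.** Put $m=(1-p)/3$ and $n=(q-1)/3$. For $a\ge6$, (3.3) and (3.4) give
$$D_+\log N=a(3m^2-2m)+1,\qquad D_-\log P=a(3n^2+2n)-1,$$
$$D_-m=\tfrac a2(m+n)+O\big((1+|m|)(1+n^2)\big),\qquad D_+n=\tfrac a2(m+n)+O\big((1+|n|)(1+m^2)\big).\tag{3.21}$$

Next let $U=aR$. Since $\log R=(\sigma+2\theta)/3$,
$$D_+\log U=-3am^2+p^2-1,\qquad D_-\log U=-3an^2+1-q^2 .\tag{3.22}$$
As $F'=9am^2$ and $U=1$ on $\Gamma$, (3.9) implies $U\lesssim e^{-F/3}$.

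Finally let $j(\rho)=C(\rho)^2/2$, and define $\Psi$ by
$$\Psi_v=j(v)-S\theta_v,\qquad\Psi_u=S\theta_u-j(-u).$$
These equations are compatible by (2.2). Both right sides vanish on $\Gamma$, so we may take $\Psi=0$ there. Then $M=\Psi/(3S)$ also vanishes on $\Gamma$.

By (2.2), $D_-\log S_v=-12/(a+3)$ and $D_+\log S_u=-12/(a-3)$. Integrating from $\Gamma$ with the help of (3.8) shows that $j(v)/S_v$ and $j(-u)/S_u$ are both $1+O(a^{-2})$. Hence
$$D_+M=a(m-M)+O(1+|M|),\qquad D_-M=a(n-M)+O(1+|M|).\tag{3.23}$$

**The current.** Let $c=29/10$, and let $K_1$ be a constant to be fixed below. Set
$$w_1=Z\,(e^{-2M}+3m^2),\qquad w_2=Z\,(e^{2M}+3n^2),\qquad Z=U^{1/30}e^{-cM^2+K_1/a}.$$
The values on $\Gamma$ and the bounds (3.20) follow at once.

Write $H_m=(m-M)^2+M^2$ and $H_n=(n-M)^2+M^2$. Equations (3.21)–(3.23) give
$$D_-\log(PZ)=a(cH_n+2n)+K_1D_-\tfrac1a+O(1+n^2+M^2),$$
$$D_+\log(NZ)=a(cH_m-2m)+K_1D_+\tfrac1a+O(1+m^2+M^2).$$
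Therefore
$$\frac{\partial_u(Pw_1)+\partial_v(Nw_2)}{NP}=aZ\,Q_c+K_1\Big(w_1D_-\tfrac1a+w_2D_+\tfrac1a\Big)+E,\tag{3.24}$$
where
$$Q_c=e^{-2M}(cH_n+2M)+e^{2M}(cH_m-2M)+3\big[(m+n)^2+m^2(cH_n+2n)+n^2(cH_m-2m)\big]$$
and
$$|E|\lesssim w_1(1+n^2+M^2)+w_2(1+m^2+M^2).$$
The implied constant is independent of $K_1$. To estimate the errors coming from $D_-m$ and $D_+n$, we used $Z(1+m^2)(1+n^2)\lesssim w_1(1+n^2)+w_2(1+m^2)$.

We show below that $Q_{c_*}\ge0$ for $c_*=14/5$. Since $H_m,H_n\ge M^2$, this implies
$$aZQ_c\ge\tfrac1{10}\,aM^2(w_1+w_2).$$
For large $A_0$, this absorbs the terms of $E$ that contain $M^2$. For large $K_1$, the middle term of (3.24) absorbs the others, by (3.8). This proves (3.19).

**Positivity of $Q_{c_*}$.** Put $\delta=m-n$, $l=m+n-2M$ and $k=2|M|$. We have the identity
$$m^2H_n+n^2H_m=\big(mn-M(m+n)\big)^2+m^2n^2+M^2\delta^2,$$
and the inequality $c_*m^2n^2+2mn\delta\ge-\delta^2/c_*$. So the square bracket in $Q_{c_*}$ is at least
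$$(l+2M)^2+(c_*M^2-1/c_*)\,\delta^2 .$$
The first two terms of $Q_{c_*}$ sum to at least
$$\frac{c_*}2e^{-k}(l^2+\delta^2)+M^2\Big(2c_*\cosh k-8\,\frac{\sinh k}k\Big).$$

The total coefficient of $\delta^2$ is then at least
$$\tfrac75(1-k)+\tfrac{21}{10}k^2-\tfrac{15}{14}\ \ge\ \tfrac2{21}.$$
Minimising the remaining terms over $l$ leaves
$$M^2\Big[\frac{84}{7+15e^k}+\frac{28}5\cosh k-8\,\frac{\sinh k}k\Big].$$
The first term in this bracket is convex for $k\ge0$, and its tangent at zero shows that it is at least $3.8-2.7k$. The power series of the other two shows that their sum is at least $-2.4+1.4k^2$. The bracket is thus at least $1.4-2.7k+1.4k^2$, which is positive. Hence $Q_{c_*}\ge0$.

### 3.5 An untrapped geometry has finite depth

Let $J=[u_1,u_2]$ be an interval on which $f\le F_0\le2f$. By (3.12),
$$\int_J\Delta\,du\le\int_J\frac{dF_0}{du}\,du\le f.\tag{3.25}$$

Set $A=A_0e^{f/72}$. Choose a fixed smooth cutoff $0\le\chi\le1$, equal to $1$ below $\frac14$ and to $0$ above $\frac12$. We integrate the divergence of the current $\chi(F/f)\,(Pw_1,Nw_2)$ over the region
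$$u\in J,\qquad -u\le v\le v_0,\qquad a\ge A .$$

The flux entering through $\Gamma$ is the length $|J|$. The flux entering through $u=u_1$ is non-negative. Nothing leaves through $v=v_0$, because $F\ge f$ there. By (3.19), $|J|$ is bounded by the sum of the following three contributions.

**The ray $u=u_2$.** By (3.20) and (3.9), the flux leaving through it is $\lesssim1/A$.

**The curve $a=A$.** By (3.8) this is a decreasing graph $v(u)$, on which
$$P\,|dv|\le 6\,\frac{1+q^2}{1+p^2}\,N\,du .$$
The flux leaving through it is therefore $\lesssim\int\chi N(1+q^2)\,du$. Wherever $\chi\ne0$ we can apply (3.14). Together with (3.25), it bounds this flux by a constant times $(1+f)^3e^{-f/72}$.

**The derivative of the cutoff.** This is supported where $F\ge f/4$. There (3.20) supplies a factor $e^{-f/360}$. By (3.11) and (3.12), the contribution is at most a constant times
$$\frac{e^{-f/360}}f\int_Jdu\int_{a\ge A}\big[NaG+(1+p^2)\Delta\big]ds\ \lesssim\ (1+f)^2e^{-f/360}.$$
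The last step uses (3.13), (3.9) and (3.25).

Adding the three contributions gives
$$|J|\lesssim e^{-f/400}.\tag{3.26}$$

Now start from the triangle of the theorem, with flux $F$. Let $u_*$ be the supremum of those $u$ for which $T(u,v_0)$ is regular and untrapped. The function $F_0$ is continuous and non-decreasing on $[u_0,u_*)$. Applying (3.26) with $f=2^iF$ gives
$$u_*-u_0\lesssim\sum_{i\ge0}e^{-2^iF/400}\lesssim\log(1+1/F).$$
This fixes $K$.

By section 2.3 the solution extends beyond $u_*$. The definition of $u_*$ then forces $S_v$ to vanish somewhere on the ray $u=u_*$. Further along that ray, $S_v\le0$ by concavity and $S_v\ge0$ by continuity. Hence $S_v(u_*,v_0)=0$. By (2.2), $S_v(u,v_0)<0$ for slightly larger $u$. This completes the proof of the theorem.

## 4. Consequences for the plasma

### 4.1 The initial entropy is positive

Consider any complete non-vacuum profile. A short interval around a point with $h\ne1$ is the base of an untrapped triangle with $F>0$. The theorem therefore applies.

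A ray that ends on the boundary has $S\to\infty$ there. By concavity, an outgoing ray of this kind has $S_v>0$ throughout. Likewise, an ingoing ray that starts on the boundary has $S_u<0$ throughout.

The first observation shows that no outgoing ray with $u\ge u_*$ reaches the boundary. Thus *the part of the profile deeper than $\rho=-u_0-L$ is hidden behind an event horizon, and never influences $\epsilon(\tau)$.* In particular, the singularities at $z=\infty$ allowed in [4] are invisible to the gauge theory.

Next take the ingoing ray that leaves the boundary at a time $\tau\ge0$. We assume that the boundary evolution is defined slightly beyond $\tau$, so that some outgoing ray from $\Gamma$ reaches the boundary later than $\tau$. For $\tau=0$ this requires only an arbitrarily short boundary evolution.

This outgoing ray is untrapped and crosses the chosen ingoing ray. Relabel $v$ so that the latter has a finite coordinate, and increase $u$. By section 2.3 the solution continues up to that ingoing ray for as long as it remains untrapped. By the theorem it cannot remain untrapped up to and including $u=u_*$. The last step of section 3.5 then gives a marginal orbit on the ingoing ray, at a regular point with $S>0$. Since $S_u<0$, the orbits just beyond it are trapped.

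So *the ingoing ray from each such boundary time, including $\tau=0$, meets an apparent horizon.* Along this horizon $du/dv=-S_{vv}/S_{uv}\le0$, by (2.2) and (2.4). Its area therefore grows with $\tau$, in agreement with the general area law [15]. For the non-equilibrium entropy $s_{AH}=S/(4G_N)$ of [5, 6], we conclude that
$$s_{AH}(\tau)\ \ge\ s_{AH}(0)\ >\ 0\tag{4.1}$$
for every complete non-vacuum profile.

The orbits very close to $\Gamma$ are always expanding. The horizon is thus present from the start in the sense of (4.1), which is also the sense observed in [5].

### 4.2 The logarithm cannot be improved

The interior of the hyperbolic AdS black hole [16] has the form (2.1):
$$ds^2=-\frac{dr^2}g+\gamma^2g\,dy^2+r^2\big(d\xi^2+e^{2\xi}d\mathbf x_\perp^2\big),\qquad g=1-r^2+\frac\mu{r^2}.$$
The surface $\Gamma$ is $r=r_h$, where $r_h^4-r_h^2=\mu$. The constant $\gamma$ is fixed by (2.5). The profile has $\rho=r_h\xi$ and constant $h=1/r_h$, and $\mu=0$ is the vacuum. By causality, any finite piece of this profile can be joined to admissible data near the boundary without changing the triangle above it.

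Take $\mu>0$ small. On a triangle with unit base, $a(p-1)$ depends smoothly on $\mu$, vanishes at $\mu=0$, and equals $3(1-1/r_h)$ on $\Gamma$. The flux $F$ therefore lies between two positive multiples of $\mu^2$.

Outgoing rays obey $d\xi=-dr/(r\sqrt g)$, and along them
$$\frac{d\sigma}{d\xi}=\frac{2r^2-(1-\sqrt g)^2}{\sqrt g}.$$
This first vanishes at $\sqrt g=1+\sqrt2\,r$, that is, at $\mu=2\sqrt2\,r^3+3r^4$. Before that point, and for $r\le1$, we have $\sqrt{1-r^2}\le\sqrt g\le1+\sqrt2\,r$. The triangle whose apex is the marginal orbit therefore has base length
$$2r_h\int_r^{r_h}\frac{dr}{r\sqrt g}=\tfrac23\log\frac1\mu+O(1)=\tfrac13\log\frac1F+O(1).$$
The dependence on $F$ in (1.1) is thus optimal as $F\to0$, and necessarily $K\ge\frac13$.

## 5. Summary

The singularity found in [4] belongs to a particular coordinate system. We have proved the invariant statement suggested there: every regular non-vacuum boost-invariant initial condition has an apparent horizon, which the ingoing ray from $\tau=0$ already meets. This extends the numerical observation of [5, 6] from 29 examples to all complete profiles.

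The mechanism is the identity (3.10). It provides a flux that vanishes only for vacuum data and grows towards the interior. Without a horizon this flux would diverge within the proper distance (1.1). The bound depends on a single piece of the profile, and holds for every smooth continuation of it.

Several questions are not settled here. We have not optimised $K$, and the proof does not give a numerically useful value for it. We have not located the horizon relative to the Fefferman-Graham singularity. Finally, (4.1) shows that the initial entropy is positive but does not estimate its size. Such an estimate could help to explain the correlation between initial entropy and thermalization found in [5].
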